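\documentclass[letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Short Proof of the Stochasticization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Aggarwal, Borodin, and Bufetov that stochasticization preserves the Yang-Baxter equation. We then reprove the three explicit theorems of their introduction. The elliptic and higher rank solutions are obtained together from the three-term identity for theta functions, with no Yang-Baxter equation as input. The dynamical tetrahedron equation, whose proof was previously given in outline, is read off from the two ways of reversing a six-letter word.
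\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many solvable Markov processes are degenerations of vertex models whose weights both sum to one and satisfy the Yang-Baxter equation. Such weights were first obtained one family at a time, by conjugating known $R$-matrices; see Corwin--Petrov \cite{CP}, Kuniba--Mangazeev--Maruyama--Okado \cite{KMMO}, Borodin \cite{Bor}, Aggarwal \cite{Agg}, and Kuniba \cite{Kun}. Building on the bijectivisation of Bufetov--Petrov \cite{BP} (surveyed in \cite{Pet}), Aggarwal--Borodin--Bufetov \cite{ABB} found a general construction, which they called \emph{stochasticization}. Their main theorem asserts that its output is stochastic and still satisfies the Yang-Baxter equation.

The proof in \cite{ABB} multiplies the three correction factors on each side of the equation and cancels terms. This leaves two different expressions, involving six auxiliary heights, and a second argument is needed to match them. We keep the cancellation but arrange it so that there is nothing to match. Given a matrix $X$ and a vector $\xi$, set
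\begin{equation}\label{idea}
M^{\xi}=\diag(XM\xi)^{-1}\,M\,\diag(X\xi),\qquad\text{so that}\qquad M^{N\xi}N^{\xi}=(MN)^{\xi}
\end{equation}
whenever the inverses exist. This is a form of Doob's $h$-transform. We will see that the stochasticized weights are entries of matrices $W^\xi$. By \eqref{idea}, a product of them depends only on the product of the original matrices, and the Yang-Baxter equation follows.

To avoid dividing by zero we use \eqref{idea} one term at a time, in the form
\begin{equation}\label{tel}
h_{k-1}S_k=W_kh_k\quad(1\le k\le m)\qquad\Longrightarrow\qquad h_0\,S_1\cdots S_m=W_1\cdots W_m\,h_m,
\end{equation}
where all the symbols denote complex numbers.

\subsection{The Stochasticization Theorem}

Fix a set $\mathfrak h$ of heights and two functions $w,\chi:\mathfrak h^4\to\mathbb C$. We regard $w(a,b,c,d)$ as the weight of a plaquette that turns the path $(b,a,d)$ into $(b,c,d)$. We assume that, once $b$, $d$, and one of $a,c$ are fixed, this weight is nonzero for only finitely many values of the other. We also assume the Yang-Baxter equation
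\begin{equation}\label{ybe}
\sum_c w(a,b,c,d)\,w(b,e,f,c)\,w(c,f,g,d)=\sum_c w(b,e,c,a)\,w(a,c,g,d)\,w(c,e,f,g).
\end{equation}

\begin{definition}[{\cite[Definition 3.9]{ABB}}]
A triple $(x,y,z)\in\mathfrak h^3$ is \emph{frozen} if $w(y^*,x,y,z)\ne0$ for exactly one height $y^*$, which we then denote by $[x,y,z]$. For a frozen triple, set
\begin{equation}\label{S}
S_{x,y,z}(a,b,c,d)=\frac{w(a,b,c,d)\,\chi(b,x,y,c)\,\chi(c,y,z,d)}{\chi(b,x,y^*,a)\,\chi(a,y^*,z,d)\,w(y^*,x,y,z)}.
\end{equation}
\end{definition}

In a sum of products of these weights, we omit the terms in which some numerator factor $w$ vanishes. As in \cite{ABB}, the denominators of the remaining terms are assumed to be nonzero.

\begin{thm}[{\cite[Lemma 3.10 and Theorem 3.11]{ABB}}]\label{main}
The weights \eqref{S} are nonnegative if $w$ and $\chi$ are, and they have the following two properties.
\begin{enumerate}
\item If $(x,y,z)$ is frozen and
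\begin{equation}\label{mixed}
\sum_c w(a,b,c,d)\chi(b,x,y,c)\chi(c,y,z,d)=\chi(b,x,y^*,a)\chi(a,y^*,z,d)w(y^*,x,y,z)\ne0,
\end{equation}
then $\sum_c S_{x,y,z}(a,b,c,d)=1$.
\item Fix $a,b,d,e,f,g,v,x,y,z\in\mathfrak h$. Suppose that the six triples appearing as subscripts below are frozen, where $y'=[x,y,z]$, $x'=[v,x,y']$, $x''=[v,x,y]$, and $y''=[x'',y,z]$. Then
\begin{equation}\label{sybe}
\begin{aligned}
&\sum_c S_{x',y',z}(a,b,c,d)\,S_{v,x,y'}(b,e,f,c)\,S_{x,y,z}(c,f,g,d)\\
&\qquad=\sum_c S_{v,x'',y''}(b,e,c,a)\,S_{x'',y,z}(a,c,g,d)\,S_{v,x,y}(c,e,f,g).
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

The subscripts in \eqref{sybe} are the shaded triples that the consistency condition of \cite[Definition 3.5]{ABB} assigns to the plaquettes called $P,Q,R$ and $R',Q',P'$ there.

\begin{rem}
The fused weights in Sections 4 and 5 of \cite{ABB} are defined as instances of \eqref{S}. Their stochasticity and Yang-Baxter equation are deduced there by quoting Theorem \ref{main}, so our proof covers that step as well. Their evaluation as hypergeometric sums is a separate computation, which we do not revisit.
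\end{rem}

\subsection{The Elliptic and Higher Rank Solutions}

Theorems 1.2 and 1.4 of \cite{ABB} give an elliptic and a higher rank stochastic solution. They are derived there by specializing two different fused models, taken from \cite{Agg} and \cite{BM}. We instead prove one statement that contains both.

Let $\theta$ be the first Jacobi theta function with modulus $\tau$. It is odd and entire, its zeros are simple and form the lattice $\mathbb Z+\tau\mathbb Z$, and it satisfies $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi\mathbf i(\tau+2z)}\theta(z)$. All identities between explicit weights below are identities of meromorphic functions of the parameters.

\begin{definition}\label{elldef}
Fix $\gamma,x,y\in\mathbb C$ and $\mu=(\mu_0,\dots,\mu_n)\in\mathbb C^{n+1}$. For distinct colors $i,j\in\{0,\dots,n\}$, set
\begin{align*}
S(i,j;i,j\mid x,y;\mu)&=\frac{\theta(y-x)\,\theta(\mu_j-\mu_i-\gamma)}{\theta(y-x+\gamma)\,\theta(\mu_j-\mu_i)}\cdot\frac{\theta(x-\mu_j)\,\theta(y-\mu_i+\gamma)}{\theta(y-\mu_i)\,\theta(x-\mu_j+\gamma)},\\
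S(i,j;j,i\mid x,y;\mu)&=\frac{\theta(\gamma)\,\theta(\mu_j-\mu_i+y-x)}{\theta(y-x+\gamma)\,\theta(\mu_j-\mu_i)}\cdot\frac{\theta(x-\mu_i)\,\theta(y-\mu_j+\gamma)}{\theta(y-\mu_i)\,\theta(x-\mu_j+\gamma)}.
\end{align*}
Set $S(i,i;i,i\mid x,y;\mu)=1$, and let all other weights be zero. For a color $k$, define $\mu^{(k)}$ by $\mu^{(k)}_j=\mu_j-\gamma\mathbf 1_{j\ne k}$.
\end{definition}

\begin{thm}\label{ell}
We have $\sum_{c,d}S(a,b;c,d\mid x,y;\mu)=1$ for all colors $a,b$. Moreover, for all colors $i_1,j_1,k_1,i_3,j_3,k_3$,
\begin{equation}\label{ellybe}
\begin{aligned}
&\sum_{i_2,j_2,k_2}S(i_1,j_1;i_2,j_2\mid x,y;\mu^{(k_1)})\,S(k_1,j_2;k_2,j_3\mid x,z;\mu)\,S(k_2,i_2;k_3,i_3\mid y,z;\mu^{(j_3)})\\
&=\sum_{i_2,j_2,k_2}S(k_1,i_1;k_2,i_2\mid y,z;\mu)\,S(k_2,j_1;k_3,j_2\mid x,z;\mu^{(i_2)})\,S(i_2,j_2;i_3,j_3\mid x,y;\mu).
\end{aligned}
\end{equation}
\end{thm}

These weights are a gauge transform of the face weights of Jimbo--Miwa--Okado \cite{JMO}, but we will not use the Yang-Baxter equation for the latter. We will deduce \eqref{ellybe} from stochasticity.

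\subsection{The Solution of the Tetrahedron Equation}

Write $t=q^2$, $(v;t)_m=\prod_{j=0}^{m-1}(1-vt^j)$, and $(t)_m=(t;t)_m$.

\begin{definition}\label{tetdef}
For nonnegative integers with $a+b=a'+b'$ and $b+c=b'+c'$, set
\begin{align*}
Q&=\sum_{r=0}^b\frac{(t^{-a'};t)_{b-r}\,(t^{a+1};t)_r}{(t)_{b-r}\,(t)_r}\,t^{-r(a'+c+1)},\qquad\qquad R_{abc}^{a'b'c'}=q^{b(a'+c'+1)-a'c'}\,Q,\\
S_{abc}^{a'b'c'}(v)&=q^{b(a+c+a'+c'+2)-2(a'+1)b'}\,v^{b'}\,\frac{(t)_a(t)_b(t)_c}{(t)_{a'}(t)_{b'}(t)_{c'}}\,\frac{(vt^{-a'};t)_{c'}}{(v;t)_c}\,Q.
\end{align*}
For all other indices, set $R=S=0$.
\end{definition}

Since $(t)_b\,Q=(t^{-a'};t)_b\;{}_2\varphi_1(t^{-b},t^{a+1};t^{a'-b+1};t,t^{-c})$, the weights $S$ are those of \cite[Definition 1.5]{ABB}.

\begin{thm}[{\cite[Theorem 1.6]{ABB}}]\label{tet}
We have $\sum_{a',b',c'}S_{abc}^{a'b'c'}(v)=1$. Moreover, for all $\mathbf n,\mathbf n''\in\mathbb Z_{\ge0}^6$,
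\begin{equation}\label{te}
\begin{aligned}
&\sum_{\mathbf n'}S_{n_1n_2n_3}^{n_1'n_2'n_3'}(t^{n_5}w)\,S_{n_1'n_4n_5}^{n_1''n_4'n_5'}(w)\,S_{n_2'n_4'n_6}^{n_2''n_4''n_6'}(v)\,S_{n_3'n_5'n_6'}^{n_3''n_5''n_6''}(t^{-n_2''}v)\\
&\qquad=\sum_{\mathbf n'}S_{n_3n_5n_6}^{n_3'n_5'n_6'}(v)\,S_{n_2n_4n_6'}^{n_2'n_4'n_6''}(t^{-n_3'}v)\,S_{n_1n_4'n_5'}^{n_1'n_4''n_5''}(t^{n_3'}w)\,S_{n_1'n_2'n_3'}^{n_1''n_2''n_3''}(w).
\end{aligned}
\end{equation}
\end{thm}

As in \cite{ABB}, the solution being stochasticized is that of Mangazeev--Bazhanov--Sergeev \cite[Sections 3.1 and 3.3]{MBS}. They proved the \emph{constant tetrahedron equation}, namely \eqref{te} with every $S(\cdot)$ replaced by $R$. Apart from classical facts on elliptic functions, this is the only result that we quote, and we use it only for Theorem \ref{tet}. The outlined proof of \eqref{te} in \cite[Theorem 6.7]{ABB} introduces twelve auxiliary parameters and twenty-four factors for one side of the equation, and omits the remaining verifications. We use four parameters, which serve both sides.

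\subsection{Outline}

Theorems \ref{main}, \ref{ell}, and \ref{tet} are proved in Sections \ref{General}, \ref{Elliptic}, and \ref{Tetrahedron}, respectively. These sections can be read independently.

\section{Proof of the Stochasticization Theorem}\label{General}

In this section we establish Theorem \ref{main} by writing \eqref{S} in the form \eqref{idea}.

\begin{proof}[Proof of Theorem \ref{main}]
Nonnegativity is clear, and the first part is \eqref{mixed} divided by its right side.

For the second part, define matrices $W_1,W_2,X$, indexed by paths $p=(p_0,p_1,p_2,p_3)\in\mathfrak h^4$, by
\[
W_i(p,p')=w(p_i,p_{i-1},p_i',p_{i+1})\prod_{k\ne i}\mathbf 1_{p_k=p_k'},\qquad X(p,s)=\prod_{k=1}^3\chi(p_{k-1},s_{k-1},s_k,p_k).
\]
Then \eqref{ybe} states that $W_2W_1W_2=W_1W_2W_1$. Call this matrix $M$.

Let $\delta_s$ be the column vector equal to $1$ at the path $s$ and $0$ elsewhere. If $(s_{i-1},s_i,s_{i+1})$ is frozen, then $W_i\delta_s=W_i(s^*,s)\,\delta_{s^*}$, where $s^*$ is obtained from $s$ by replacing $s_i$ with $[s_{i-1},s_i,s_{i+1}]$. Clear the denominator in \eqref{S} and multiply by the one factor of $X$ that does not involve position $i$. This gives
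\begin{equation}\label{local}
(XW_i\xi)(p)\cdot S_{s_{i-1},s_i,s_{i+1}}(p_i,p_{i-1},p_i',p_{i+1})=W_i(p,p')\cdot(X\xi)(p')
\end{equation}
for any multiple $\xi$ of $\delta_s$ and any $p,p'$ that agree away from position $i$.

Now let $p=(e,b,a,d)$, $\tilde p=(e,f,g,d)$, and $\delta=\delta_{(v,x,y,z)}$. The vectors $W_2\delta$ and $W_1W_2\delta$ are supported at $(v,x,y',z)$ and $(v,x',y',z)$. So the three factors on the left side of \eqref{sybe} satisfy \eqref{local} with $(i,\xi)$ equal to $(2,W_1W_2\delta)$, $(1,W_2\delta)$, and $(2,\delta)$. Applying \eqref{tel} and summing over $c$, we find that
\[
(XM\delta)(p)\cdot\big(\text{left side of \eqref{sybe}}\big)=M(p,\tilde p)\cdot(X\delta)(\tilde p).
\]
Interchanging $W_1$ and $W_2$ gives the same equation for the right side of \eqref{sybe}.

It remains to cancel $(XM\delta)(p)$. If either side of \eqref{sybe} has a term, then $(XM\delta)(p)$ is a product of three values of $w$ and three values of $\chi$ from the denominators of that term, and so it is nonzero. Otherwise both sides vanish.
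\end{proof}

\section{An Elliptic Colored Model}\label{Elliptic}

In this section we establish Theorem \ref{ell}. We first replace the colors by generic complex labels in Section \ref{Labels}, which removes the need to distinguish cases. We return to colors in Section \ref{Colors} and recover the two solutions of \cite{ABB} in Section \ref{Degenerations}.

\subsection{Generic Labels}\label{Labels}

Define
\[
A(u,\lambda)=\frac{\theta(\gamma)\,\theta(\lambda+u)}{\theta(u+\gamma)\,\theta(\lambda)},\qquad B(u,\lambda)=\frac{\theta(u)}{\theta(u+\gamma)}\cdot\frac{\theta(\lambda-\gamma)}{\theta(\lambda)}.
\]
The three-term identity of Weierstrass can be written as
\begin{equation}\label{three}
\theta(p+u)\,\theta(p-\lambda+\gamma)=A(u,\lambda)\,\theta(p)\,\theta(p+u-\lambda+\gamma)+B(u,\lambda)\,\theta(p-\lambda)\,\theta(p+u+\gamma).
\end{equation}
Indeed, the difference of the two sides, divided by the left side, is an elliptic function of $p$. For generic parameters it has at most simple poles at $-u$ and $\lambda-\gamma$, and it vanishes at $0$ and $\lambda$. These two pairs have different sums modulo the lattice, so the function is zero.

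A \emph{state} consists of rapidities $(x_1,x_2,x_3)$ and labels $(\zeta_1,\zeta_2,\zeta_3)$. For $k\in\{1,2\}$, \emph{move $k$} exchanges $x_k$ and $x_{k+1}$. It either keeps the labels, with weight $A(u,\lambda)$, or exchanges $\zeta_k$ and $\zeta_{k+1}$, with weight $B(u,\lambda)$. Here $u=x_k-x_{k+1}$ and $\lambda=\zeta_{k+1}-\zeta_k$ are evaluated before the move. To each state we attach
\[
h=\prod_{k=1}^3\theta\big(x_k-\zeta_k+(k-1)\gamma\big).
\]
Taking $p=x_{k+1}-\zeta_k+(k-1)\gamma$ in \eqref{three}, we see that either move satisfies
\begin{equation}\label{harm}
h(\text{before})=\sum_{\text{outcomes}}\text{weight}\cdot h(\text{after}).
\end{equation}

\begin{lem}\label{braid}
The sequences of moves $1,2,1$ and $2,1,2$ give the same total weight to each of the six rearrangements $(\zeta_{\sigma_1},\zeta_{\sigma_2},\zeta_{\sigma_3})$ of the labels.
\end{lem}

\begin{proof}
By continuity we may take all parameters generic. Let $\Delta_\sigma$ be the difference of the two total weights, and write $u_{ij}=x_i-x_j$ and $\lambda_{ij}=\zeta_j-\zeta_i$. Three of the rearrangements are reached in only one way by each sequence:
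\[
\begin{array}{c|c|c}
\sigma&\text{moves }1,2,1&\text{moves }2,1,2\\ \hline
321&B(u_{12},\lambda_{12})B(u_{13},\lambda_{13})B(u_{23},\lambda_{23})&B(u_{23},\lambda_{23})B(u_{13},\lambda_{13})B(u_{12},\lambda_{12})\\
231&B(u_{12},\lambda_{12})B(u_{13},\lambda_{13})A(u_{23},\lambda_{23})&A(u_{23},\lambda_{23})B(u_{13},\lambda_{12})B(u_{12},\lambda_{13})\\
312&A(u_{12},\lambda_{12})B(u_{13},\lambda_{23})B(u_{23},\lambda_{13})&B(u_{23},\lambda_{23})B(u_{13},\lambda_{13})A(u_{12},\lambda_{12})
\end{array}
\]
For these $\Delta_\sigma=0$, because $B$ is a function of $u$ times a function of $\lambda$.

Both sequences end with rapidities $(x_3,x_2,x_1)$. By \eqref{harm}, for both of them the weighted sum of $h$ over the final states equals the initial value of $h$. Adding a number $s$ to all the rapidities changes no weight. So, with $F_{kj}=\theta(s+x_{4-k}-\zeta_j+(k-1)\gamma)$, we have
\[
\Delta_{123}F_{11}F_{22}F_{33}+\Delta_{213}F_{12}F_{21}F_{33}+\Delta_{132}F_{11}F_{23}F_{32}=0\qquad\text{for all }s\in\mathbb C.
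\]
No two of the $F_{kj}$ share a zero. A zero of $F_{11}$ gives $\Delta_{213}=0$, a zero of $F_{33}$ gives $\Delta_{132}=0$, and then $\Delta_{123}=0$.
\end{proof}

\begin{rem}
The statement of Lemma \ref{braid} is the Yang-Baxter equation for the operator of Shibukawa--Ueno \cite{SU}, and the substitution \eqref{content} below is due to Shibukawa \cite{Shi}. Viewing face weights as expansion coefficients of products of theta functions, as in \eqref{harm}, goes back to Baxter's intertwining vectors \cite{Bax}; see also Rosengren \cite[Section 3.5]{Ros}.
\end{rem}

\subsection{Proof of Theorem \ref{ell}}\label{Colors}

Take $\gamma$, $\mu$, and the rapidities generic. To a word of colors $(c_1,c_2,c_3)$, assign the labels
\begin{equation}\label{content}
\zeta_k=\mu_{c_k}+\gamma\cdot\#\{l<k:c_l=c_k\}.
\end{equation}
They are distinct modulo the lattice, so no weight has a pole, and $h\ne0$.

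If $c_k=c_{k+1}$, then $\lambda=\gamma$ in move $k$, so $A=1$, $B=0$, and $h$ is unchanged. If $c_k\ne c_{k+1}$, then exchanging the two labels produces the labels of the word with $c_k$ and $c_{k+1}$ exchanged. The moves therefore act on words. Comparing with Definition \ref{elldef}, we see that when move $k$ takes a word $c$ to a word $c'$,
\begin{equation}\label{gauge}
h(\text{before})\cdot S(c_k,c_{k+1};c_{k+1}',c_k'\mid x_{k+1},x_k;\nu)=\text{weight}\cdot h(\text{after}),
\end{equation}
where $\nu=\mu$ for $k=1$ and $\nu=\mu^{(c_1)}$ for $k=2$. For the latter case, note that $\zeta_2-\gamma=\nu_{c_2}$ and $\zeta_3-\gamma=\nu_{c_3}$ when $c_2\ne c_3$.

Stochasticity follows from \eqref{gauge} and \eqref{harm}. Next, start from the word $(k_1,i_1,j_1)$ with rapidities $(z,y,x)$. By \eqref{gauge} and \eqref{tel}, the two sides of \eqref{ellybe} are the total weights of reaching $(j_3,i_3,k_3)$ by the moves $2,1,2$ and $1,2,1$, each multiplied by $h(\text{end})/h(\text{start})$. They agree by Lemma \ref{braid}. \qed

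\subsection{Degenerations}\label{Degenerations}

First let $n=1$ and $\gamma=2\eta$. For $\mu=(v,v-\lambda)$, Definition \ref{elldef} gives exactly the weights of \cite[Definition 1.1]{ABB} with dynamical parameters $(\lambda,v)$. That paper attaches $\lambda$ and $v$ to opposite faces, so we apply \eqref{ellybe} with
\[
\mu=\big(v,\ v-\lambda-\gamma(2m-3)\big),\qquad m=i_1+j_1+k_1.
\]
Only moves on two different colors depend on $\mu$. For such a move $1$ we have $m=1+c_3$, and its parameters are $(\lambda+\gamma(2c_3-1),v)$. For such a move $2$ we have $m=1+c_1$, and its parameters are $(\lambda,v-\gamma c_1)$. The untouched colors in the six factors of \eqref{ellybe} are $k_1,i_2,j_3$ and $j_1,i_2,k_3$, so we obtain \cite[Theorem 1.2]{ABB}.

Next let $n$ be arbitrary and send $\tau$ to $\mathbf i\infty$, which replaces $\theta(z)$ by $\sin\pi z$ in the weights. Set $q=e^{2\pi\mathbf i\gamma}$ and $v_j=e^{-2\pi\mathbf i\mu_j}$, and rename $e^{2\pi\mathbf ix},e^{2\pi\mathbf iy}$ as $x,y$. The weights become
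\begin{align*}
S(i,j;i,j)&=\frac{x-y}{x-qy}\cdot\frac{qv_j-v_i}{v_j-v_i}\cdot\frac{(1-v_jx)(1-qv_iy)}{(1-qv_jx)(1-v_iy)},\\
S(i,j;j,i)&=\frac{1-q}{x-qy}\cdot\frac{v_jx-v_iy}{v_j-v_i}\cdot\frac{(1-v_ix)(1-qv_jy)}{(1-qv_jx)(1-v_iy)}.
\end{align*}
Put $v_0=v$ and $v_j=\varepsilon^{n+1-j}$ for $j\ge1$, and let $\varepsilon$ tend to $0$. The limits are the weights of \cite[Definition 1.3]{ABB}. Passing from $\mu$ to $\mu^{(k)}$ multiplies $v_j$ by $q^{\mathbf 1_{j\ne k}}$. In the limit, the only effect of this is to replace $v$ by $q^{\mathbf 1_{k\ne0}}v$, so we obtain \cite[Theorem 1.4]{ABB}.

\section{The Dynamical Tetrahedron Equation}\label{Tetrahedron}

In this section we establish Theorem \ref{tet}. We derive the analog of \eqref{local} in Section \ref{OneVertex} and apply it along each side of \eqref{te} in Section \ref{Words}. Both assertions of the theorem are identities between finite sums of rational functions. It therefore suffices to prove them when $0<q<1$ and $v,w$ are arbitrary powers of $t$ with sufficiently large integer exponents.

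\subsection{A Single Vertex}\label{OneVertex}

The computation in this subsection is the one by which the weights were found in \cite[Section 6]{ABB}. If $a'=0$, then only the term $r=b$ of $Q$ is nonzero. Hence, for $l\ge m$,
\[
\rho(m;k,l):=R_{m,k,l}^{0,k+m,l-m}=q^{-k(m+l+1)}\frac{(t^{k+1};t)_m}{(t)_m}>0.
\]

\begin{lem}\label{vertex}
Suppose that $a+b=a'+b'$ and $b+c=b'+c'$. For integers $\alpha,\kappa,\beta\ge a+b+c$, set
\begin{align*}
I_{abc}&=\rho(c;\kappa,\beta)\,\rho(b;\alpha,\beta-c)\,\rho(a;\alpha+b,\kappa+c),\\
O_{a'b'c'}&=\rho(a';\alpha,\kappa)\,\rho(b';\alpha+a',\beta)\,\rho(c';\kappa-a',\beta-b').
\end{align*}
Then $I_{abc}\,S_{abc}^{a'b'c'}(t^{\kappa+1})=R_{abc}^{a'b'c'}\,O_{a'b'c'}$.
\end{lem}

\begin{proof}
With $v=t^{\kappa+1}$ and $Z=q^{-\alpha(a+b+\kappa+\beta+2)-\kappa(\beta+1)}(t^{\alpha+1};t)_{a+b}$, we have
\[
I_{abc}=Z\,q^{-\kappa(b+c)-b(a+c+1)}\frac{(v;t)_c}{(t)_a(t)_b(t)_c},\qquad
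O_{a'b'c'}=Z\,q^{-\kappa(c'-b')-a'(2b'-c')}\frac{(vt^{-a'};t)_{c'}}{(t)_{a'}(t)_{b'}(t)_{c'}}.
\]
So $RO/I$ has the same Pochhammer symbols as $S(v)$. Its power of $q$ is $b(a+c+a'+c'+2)+2(\kappa-a')b'$, which also agrees with Definition \ref{tetdef}.
\end{proof}

Consider the constant tetrahedron equation with
\[
\mathbf n=(a,b,c,\alpha,\kappa,\beta),\qquad\mathbf n''=(0,0,0,\ \alpha+a+b,\ \kappa-a+c,\ \beta-b-c).
\]
The last factor on its right side forces $n_1'=n_2'=n_3'=0$ and then equals $1$. The equation therefore reads $\sum_{a',b',c'}R_{abc}^{a'b'c'}O_{a'b'c'}=I_{abc}$. By Lemma \ref{vertex}, this is the first assertion of Theorem \ref{tet}.

\subsection{Reversing a Word}\label{Words}

The two ways of reversing a six-letter word underlie the usual derivation of the constant equation; see \cite[Section 2.1]{MBS}. We now show that they also produce the shifts in \eqref{te}.

Take four piles of tokens, with initial sizes $k_1,k_2,k_3,k_4$ that are large in terms of $\mathbf n$, and set $w=t^{k_2+1}$ and $v=t^{k_3+1}$. Associate the letters $1,\dots,6$ with pairs of piles by
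\[
1\leftrightarrow(1,2),\quad2\leftrightarrow(1,3),\quad3\leftrightarrow(2,3),\quad4\leftrightarrow(1,4),\quad5\leftrightarrow(2,4),\quad6\leftrightarrow(3,4).
\]
Given an ordering $\pi$ of the letters and a vector $\mathbf m\in\mathbb Z_{\ge0}^6$, read $\pi$ from left to right. The letter $r\leftrightarrow(i,j)$ moves $m_r$ tokens from pile $j$ to pile $i$. It contributes the factor $\rho(m_r;K_i,K_j)$, where $K_i,K_j$ are the sizes of these piles just before the transfer. Let $h_\pi(\mathbf m)>0$ be the product of the six factors. It obeys two rules.

\begin{enumerate}
\item The letters in each of the pairs $\{1,6\}$, $\{2,5\}$, $\{3,4\}$ use disjoint piles. Interchanging them when they are adjacent does not change $h_\pi$. We denote such interchanges by $\sim$.

\item Each of the triples $123$, $145$, $246$, $356$ has the form $(i,j),(i,l),(j,l)$ with $i<j<l$. Suppose that $\pi$ contains one of them as a decreasing block, and let $\pi'$ be $\pi$ with this block reversed. Let $\mathbf m'$ be obtained from $\mathbf m$ by changing the three corresponding entries from $(a,b,c)$ to $(a',b',c')$, where $a+b=a'+b'$ and $b+c=b'+c'$. Then
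\[
h_\pi(\mathbf m)\,S_{abc}^{a'b'c'}(t^{\kappa+1})=R_{abc}^{a'b'c'}\,h_{\pi'}(\mathbf m'),
\]
where $\kappa$ is the size of the middle pile $j$ when the block begins.
\end{enumerate}

To verify the second rule, note that both blocks add $a+b$ tokens to pile $i$ and remove $b+c$ from pile $l$, so the factors outside them agree. The blocks themselves contribute $I_{abc}$ and $O_{a'b'c'}$, where $\alpha,\kappa,\beta$ are the sizes of the piles $i,j,l$, and so Lemma \ref{vertex} applies.

Now reverse the word $654321$ in two ways:
\begin{gather*}
654[321]\xrightarrow{\,t^{n_5}w\,}6[541]23\xrightarrow{\,w\,}614523\sim1[642]53\xrightarrow{\,v\,}124[653]\xrightarrow{\,t^{-n_2''}v\,}124356\sim123456,\\
654321\sim[653]421\xrightarrow{\,v\,}35[642]1\xrightarrow{\,t^{-n_3'}v\,}352461\sim32[541]6\xrightarrow{\,t^{n_3'}w\,}[321]456\xrightarrow{\,w\,}123456.
\end{gather*}
Each arrow reverses the bracketed block and is labeled by $t^{\kappa+1}$. The middle pile is pile $2$ for the blocks $321$ and $541$, and pile $3$ for $642$ and $653$. Its size is read from the letters preceding the block. For example, of the letters $6,5,4$, only $5$ affects pile $2$, and it adds $n_5$ tokens.

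These eight labels are the eight arguments in \eqref{te}, in the same order. By \eqref{tel}, each side of \eqref{te} thus equals $h_{123456}(\mathbf n'')/h_{654321}(\mathbf n)$ times the corresponding side of the constant tetrahedron equation. This completes the proof of Theorem \ref{tet}. \qed

\end{document}
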